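\documentclass[preprint]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pr}{\mathsf P}
\newcommand{\ex}{\mathsf E}
\newcommand{\F}{\mathcal F}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\begin{frontmatter}
\title{A short proof of the pathwise representation theorem for fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mishura, Shevchenko and Valkeila proved that the final value of an adapted H\"older continuous
process is a pathwise integral of an adapted process with respect to fractional Brownian motion
with $H>1/2$. We prove this, for their whole range of exponents, by a linear recursion. The proof
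needs no small ball estimate, no stopping time and no auxiliary divergent integral: besides the
H\"older continuity of the paths, it uses only the boundedness of the normal density. The same
recursion gives their theorems on prescribed distributions and on improper integrals. We also show
that the H\"older condition is necessary, without assuming that the integrand is continuous.
\end{abstract}

\begin{keyword}
fractional Brownian motion \sep pathwise integral \sep integral representation \sep replication
\MSC[2010] 60G22 \sep 60H05 \sep 91G10
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fix $H\in(1/2,1)$ and a complete probability space $(\Omega,\F,\pr)$ with a complete,
left-continuous filtration $\mathbb F=\{\F_t,t\in[0,1]\}$. Let $B=B^H$ be an adapted fractional
Brownian motion with Hurst parameter $H$. Thus $B$ is a continuous centered Gaussian process with
$B_0=0$ and $\ex(B_t-B_s)^2=\abs{t-s}^{2H}$. We ask which random variables have the form
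\begin{equation}\label{rep}
\xi=\int_0^1\psi_s\,dB_s
\end{equation}
with an adapted $\psi$, the integral being taken path by path.

For the Wiener process and the It\^o integral, Dudley \cite{dudley} found that every functional of
the path has such a representation. The fractional case was taken up by Mishura, Shevchenko and
Valkeila \cite{msv}. Their main theorem gives \eqref{rep} whenever $\xi$ is the final value of an
adapted H\"older continuous process. It has since been extended to other integrators
\cite{viit,sv2,ms}, to integrands continuous on $[0,1)$ \cite{sv1} and, for a more general
integral, to log-H\"older processes \cite{shsh}.

The proofs in \cite{msv,sv2,ms,shsh} share one design; its most streamlined form known to us is in
\cite[Section~2]{ms}. A small ball estimate is first used to build an integrand whose integral
diverges to $+\infty$. Then, on each of a sequence of intervals accumulating at $1$, a second
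integrand is run until its integral hits a target. After a miss, the divergent integrand is run on
the next interval, again up to a hitting time. Another small deviation estimate shows that there
are finitely many misses, and it remains to estimate the norm of the resulting process.

Here we replace this by a single formula. Let $h$ vanish at $0$ and equal $1$ outside $(-1,1)$. By
the chain rule, $h(\lambda(B_t-B_s))$ is an integral over $[s,t]$, and it is \emph{exactly} $1$
unless the one Gaussian variable $B_t-B_s$ is very small. On each dyadic interval we multiply this
integral by the current distance to the target. Whenever the integral equals $1$, the target is
reached and all earlier errors disappear. So nothing has to be stopped, and a miss needs no
special treatment.

Several ingredients are borrowed. Following the H\"older process with a lag of one step, by a
Borel--Cantelli argument, is the scheme of \cite{msv}. Dyadic times and smooth functions of
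$B_t-B_s$ appear in \cite{sv2,ms}. Producing a nonnegative integral by the chain rule is the idea
behind the arbitrage examples of \cite{shir,dk}. What we add is the use of a function that is
constant away from the origin, and the linear recursion that this makes possible.

Section~\ref{s:prelim} recalls the integral and proves an elementary norm estimate.
Section~\ref{s:main} contains the construction and the representation theorems. The main one is
Theorem~\ref{t:main}, whose proof uses only Sections~\ref{s:prelim} and~\ref{s:aux}.
Section~\ref{s:disc} treats other integrators and the fractional Black--Scholes model.

\section{Preliminaries}\label{s:prelim}

We write $C$ for constants and $C(\omega)$ for almost surely finite random constants. They may
depend on the exponents involved, but not on time variables or on the index $n$. By Kolmogorov's
criterion, almost surely, for every $\beta\in(0,H)$,
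\begin{equation}\label{holder}
\abs{B_t-B_s}\le C(\omega)\abs{t-s}^\beta,\qquad s,t\in[0,1].
\end{equation}

As in \cite{msv}, we use Z\"ahle's generalized Lebesgue--Stieltjes integral \cite{zahle}. For
$\alpha\in(1-H,1/2)$ and $t\in(0,1]$ put
\[
\norm{f}_{\alpha,t}=\int_0^t\left(\frac{\abs{f(x)}}{x^\alpha}
+\int_0^x\frac{\abs{f(x)-f(y)}}{(x-y)^{1+\alpha}}\,dy\right)dx .
\]
If this norm is finite, the integral is defined, in real notation, by
\begin{equation}\label{def}
\int_0^t f\,dB=\int_0^t (D^\alpha f)(x)\,k_t(x)\,dx,
\end{equation}
where
\begin{align*}
(D^\alpha f)(x)&=\frac1{\Gamma(1-\alpha)}\left(\frac{f(x)}{x^\alpha}
+\alpha\int_0^x\frac{f(x)-f(y)}{(x-y)^{1+\alpha}}\,dy\right),\\
k_t(x)&=\frac1{\Gamma(\alpha)}\left(\frac{B_t-B_x}{(t-x)^{1-\alpha}}
+(1-\alpha)\int_x^t\frac{B_u-B_x}{(u-x)^{2-\alpha}}\,du\right).
\end{align*}
Its value does not depend on $\alpha$. By \eqref{holder} with $\beta>1-\alpha$ the kernel $k_t$ is
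bounded, so
\begin{equation}\label{bound}
\left\lvert\int_0^t f\,dB\right\rvert\le C(\omega)\norm{f}_{\alpha,t}.
\end{equation}

We need one more standard fact \cite[Theorems 2.5, 4.2.1 and 4.3.1]{zahle}. If
$0\le r<s\le t\le1$ and $f$ is H\"older continuous of order greater than $1/2$ on $[r,s]$, then
$\int_0^t f\ind{(r,s]}\,dB$ equals the Riemann--Stieltjes integral $\int_r^s f\,dB$, and the
ordinary chain rule holds: for every $G$ with a Lipschitz derivative,
\begin{equation}\label{chain}
\int_0^t G'(B_x)\ind{(r,s]}(x)\,dB_x=G(B_s)-G(B_r).
\end{equation}
This is a statement about individual paths, so $G$ may depend on $\omega$.

\begin{lemma}\label{l:norm}
Let $0\le s<t\le1$ and $\beta>\alpha$. If $f(s)=0$ and $\abs{f(x)-f(y)}\le L\abs{x-y}^\beta$ on
$[s,t]$, then
\[
\norm{f\ind{(s,t]}}_{\alpha,1}\le CL(t-s)^{1+\beta-\alpha}.
\]
\end{lemma}

\begin{proof}
In the double integral, separate the pairs with both points in $[s,t]$ from those with only one.
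Since $\abs f\le L(t-s)^\beta$, the norm is at most
\[
L\int_s^t\!\!\int_s^x(x-y)^{\beta-\alpha-1}dy\,dx
+L(t-s)^\beta\int_s^t\left(x^{-\alpha}+\int_{y\notin[s,t]}\frac{dy}{\abs{x-y}^{1+\alpha}}\right)dx .
\]
The first term is $CL(t-s)^{1+\beta-\alpha}$. In the second, the bracket is at most
$C\big((x-s)^{-\alpha}+(t-x)^{-\alpha}\big)$, whose integral is $C(t-s)^{1-\alpha}$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Auxiliary construction}\label{s:aux}

Let $h(x)=1-(1-x^2)^2$ for $\abs x<1$ and $h(x)=1$ for $\abs x\ge1$. Then $0\le h\le1$,
$h(0)=h'(0)=0$, and $h'$ is Lipschitz. For $n\ge1$ put
\[
t_n=1-2^{1-n},\qquad \lambda_n=n^2\,2^{nH},
\]
so that $t_1=0$ and $t_{n+1}-t_n=2^{-n}$. Define
\[
w_n(t)=h\big(\lambda_n(B_t-B_{t_n})\big),\qquad
\varphi_n(t)=\lambda_n h'\big(\lambda_n(B_t-B_{t_n})\big)\ind{(t_n,t_{n+1}]}(t).
\]

\begin{lemma}\label{l:block}
Almost surely:
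\begin{itemize}
\item[(i)] $\int_0^t\varphi_n\,dB=w_n(t\wedge t_{n+1})$ for all $n$ and all $t\ge t_n$;
\item[(ii)] $w_n(t_{n+1})=1$ for all sufficiently large $n$;
\item[(iii)] $\norm{\varphi_n}_{\alpha,1}\le C(\omega)2^{n(\alpha+H-1+\varepsilon)}$ for every
$\alpha\in(1-H,1/2)$ and $\varepsilon>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is \eqref{chain} with $G(x)=h(\lambda_n(x-B_{t_n}))$.

(ii) The variable $2^{nH}(B_{t_{n+1}}-B_{t_n})$ is standard normal, so its density is less than
$1/2$. Hence
\[
\pr\big(w_n(t_{n+1})\ne1\big)=\pr\big(2^{nH}\abs{B_{t_{n+1}}-B_{t_n}}<n^{-2}\big)\le n^{-2},
\]
and the Borel--Cantelli lemma applies.

(iii) Take $\beta\in(1/2,H)$ with $H-\beta<\varepsilon$. By \eqref{holder}, Lemma~\ref{l:norm}
applies on $[t_n,t_{n+1}]$ with $L=C(\omega)\lambda_n^2$. It gives
\[
\norm{\varphi_n}_{\alpha,1}\le C(\omega)\lambda_n^2\,2^{-n(1+\beta-\alpha)}
=C(\omega)\,n^4\,2^{n(\alpha+H-1+(H-\beta))}.\qedhere
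\]
\end{proof}

Now let $\xi_n$, $n\ge1$, be any $\F_{t_n}$-measurable random variables, which we call
\emph{targets}. Starting from $v_1=0$, define
\begin{equation}\label{rec}
c_n=\xi_n-v_n,\qquad v_{n+1}=v_n+c_n\,w_n(t_{n+1}),\qquad \psi=\sum_{n\ge1}c_n\varphi_n .
\end{equation}
By induction, $v_n$ and $c_n$ are $\F_{t_n}$-measurable. So $\psi$ is adapted, and it is
left-continuous on $(0,1)$. By Lemma~\ref{l:block}(i),
\begin{equation}\label{partial}
v_n=\int_0^1\sum_{k<n}c_k\varphi_k\,dB .
\end{equation}
If $w_n(t_{n+1})=1$, then $v_{n+1}=\xi_n$ whatever the value of $v_n$. Thus, by
Lemma~\ref{l:block}(ii), almost surely
\begin{equation}\label{track}
v_n=\xi_{n-1}\quad\text{and}\quad c_n=\xi_n-\xi_{n-1}\qquad\text{for all sufficiently large }n.
\end{equation}
The three representation theorems of \cite{msv} correspond to three choices of targets.

\subsection{Integrals with a prescribed distribution}

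\begin{theorem}[{\cite[Theorem 3.1]{msv}}]\label{t:distr}
Every distribution on the real line is the distribution of $\int_0^1\psi\,dB$ for some adapted
$\psi$ such that $\norm\psi_{\alpha,1}<\infty$ a.s.\ for all $\alpha\in(1-H,1/2)$.
\end{theorem}

\begin{proof}
By the quantile transform, some Borel function $\xi$ of $B_{1/2}$ has the given distribution. Take
$\xi_1=0$ and $\xi_n=\xi$ for $n\ge2$. By \eqref{track}, eventually $c_n=0$ and $v_n=\xi$. So
$\psi$ is a finite sum, its norm is finite, and its integral is $\xi$ by \eqref{partial}.
\end{proof}

\subsection{Improper representation of an arbitrary random variable}

\begin{theorem}[{\cite[Theorem 3.2]{msv}}]\label{t:improper}
Let $\xi$ be $\F_1$-measurable. There is an adapted $\psi$ such that, almost surely,
$\norm\psi_{\alpha,t}<\infty$ for all $t<1$ and $\alpha\in(1-H,1/2)$, and
$\int_0^t\psi\,dB\to\xi$ as $t\to1-$.
\end{theorem}

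\begin{proof}
As in \cite{msv}, take $\xi_n=\tan\ex[\arctan\xi\mid\F_{t_n}]$. Then $\xi_n\to\xi$ a.s., by
martingale convergence and the left continuity of $\mathbb F$. On $[0,t]$ with $t<1$ the process
$\psi$ is a finite sum, so its norm is finite. For $t\in[t_n,t_{n+1}]$, Lemma~\ref{l:block}(i)
gives
\[
\int_0^t\psi\,dB=v_n+(\xi_n-v_n)\,w_n(t).
\]
This lies between $v_n$ and $\xi_n$, and both tend to $\xi$ by \eqref{track}.
\end{proof}

\subsection{Proper representation}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 3.3]{msv}}]\label{t:main}
Let $\xi=z_1$, where $\{z_t,t\in[0,1]\}$ is adapted and almost surely H\"older continuous of order
$a>0$. There is an adapted process $\psi$ such that, for every
$\alpha\in\big(1-H,(1-H+a)\wedge\frac12\big)$,
\[
\norm\psi_{\alpha,1}<\infty\qquad\text{and}\qquad\int_0^1\psi_s\,dB_s=\xi\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
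Take $\xi_n=z_{t_n}$. By \eqref{track}, $v_n\to\xi$ and $\abs{c_n}\le C(\omega)2^{-na}$. Choose
$\varepsilon>0$ with $\alpha+H-1+\varepsilon<a$. Lemma~\ref{l:block}(iii) gives
\[
\norm\psi_{\alpha,1}\le\sum_{n\ge1}\abs{c_n}\,\norm{\varphi_n}_{\alpha,1}
\le C(\omega)\sum_{n\ge1}2^{n(\alpha+H-1+\varepsilon-a)}<\infty .
\]
By \eqref{partial} and \eqref{bound},
\[
\left\lvert\int_0^1\psi\,dB-v_n\right\rvert
\le C(\omega)\sum_{k\ge n}\abs{c_k}\,\norm{\varphi_k}_{\alpha,1}\to0,\qquad n\to\infty .
\]
Hence $\int_0^1\psi\,dB=\lim_n v_n=\xi$.
\end{proof}

\begin{remark}
The integrand depends on neither $\alpha$ nor $a$. Almost surely it has only finitely many
discontinuities on $[0,1)$, because $\varphi_n$ vanishes at both ends of its interval when
$w_n(t_{n+1})=1$. For integrands with no discontinuity on $[0,1)$, see \cite{sv1}.
\end{remark}

A converse is stated in \cite[Theorem 3.4]{msv} for continuous integrands, and it is noted in
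\cite[Remark 2.5]{ms} that the construction used there cannot do without the H\"older assumption.
In fact the assumption is necessary for all integrands of finite norm, and the threshold
$\alpha+H-1$ of Theorem~\ref{t:main} reappears.

\begin{theorem}\label{t:converse}
Let $\alpha\in(1-H,1/2)$, and let $\psi$ be progressively measurable with
$\norm\psi_{\alpha,1}<\infty$ a.s. Then $z_t=\int_0^t\psi\,dB$ is adapted and almost surely
H\"older continuous of every order $a\in(0,\alpha+H-1)$.
\end{theorem}

\begin{proof}
Adaptedness follows from \eqref{def}. Put $k_t(x)=0$ for $x\ge t$. Since
$D^\alpha\psi\in L^1[0,1]$, it suffices to prove that
\begin{equation}\label{kernel}
\abs{k_t(x)-k_s(x)}\le C(\omega)(t-s)^a,\qquad 0\le s<t\le1,\quad 0<x<t.
\end{equation}
We use \eqref{holder} with $\beta=a+1-\alpha<H$. If $x\ge s$, then $k_s(x)=0$ and
$\abs{k_t(x)}\le C(\omega)(t-x)^a$, which gives \eqref{kernel}. If $x<s$, write
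$B_u-B_x=(B_u-B_s)+(B_s-B_x)$ for $u\in[s,t]$. The terms containing $B_s-B_x$ cancel, and
\[
\Gamma(\alpha)\big(k_t(x)-k_s(x)\big)=\frac{B_t-B_s}{(t-x)^{1-\alpha}}
+(1-\alpha)\int_s^t\frac{B_u-B_s}{(u-x)^{2-\alpha}}\,du .
\]
Bounding $t-x$ below by $t-s$, and $u-x$ by $u-s$, we again obtain \eqref{kernel}.
\end{proof}

Together, Theorems~\ref{t:main} and~\ref{t:converse} give a criterion. A random variable has the
form \eqref{rep}, with $\psi$ progressively measurable and $\norm\psi_{\alpha,1}<\infty$ a.s.\ for
some $\alpha\in(1-H,1/2)$, if and only if it is the final value of an adapted process that is
H\"older continuous of some order $a>0$. This does not conflict with \cite{shsh}, where a larger
class of integrands is admitted.

\section{Discussion and applications}\label{s:disc}

\subsection{Other integrators}\label{s:other}

The proof of Theorem~\ref{t:main} uses only two properties of the paths. Let $1/2<H_2\le H_1$,
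$H_2<1$ and $\kappa>0$. Suppose that $X$ is an adapted process such that, almost surely,
\begin{itemize}
\item[(a)] $X$ is H\"older continuous of every order less than $H_2$;
\item[(b)] $\abs{X_{t_{n+1}}-X_{t_n}}\ge\kappa\,n^{-2}2^{-nH_1}$ for all sufficiently large $n$.
\end{itemize}
Replace $B$ by $X$, and take $\lambda_n=\kappa^{-1}n^22^{nH_1}$ and $\alpha\in(1-H_2,1/2)$. Parts
(i) and (ii) of Lemma~\ref{l:block} still hold, and the exponent in (iii) becomes
$\alpha+2H_1-H_2-1+\varepsilon$. Taking $\alpha$ close to $1-H_2$, we obtain
$z_1=\int_0^1\psi\,dX$ for every adapted $z$ that is H\"older continuous of order $a>2(H_1-H_2)$.

Conditions (a) and (b) hold for every continuous centered Gaussian process with
\[
C_1\abs{t-s}^{2H_1}\le\ex(X_t-X_s)^2\le C_2\abs{t-s}^{2H_2},\qquad C_1,C_2>0,
\]
by Kolmogorov's criterion and the proof of Lemma~\ref{l:block}(ii). The corresponding theorem in
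\cite[Section 4]{ms} also assumes nonnegatively correlated increments and $H_2>2H_1-1$. It requires
$a>(1+H_2)(H_1-H_2)/(H_2+1-2H_1)$, and this threshold is at least $3(H_1-H_2)$.

\subsection{Application to finance}

In the fractional Black--Scholes model with a bounded, progressively measurable interest rate $r$,
the discounted stock price is $S_t=S_0e^{X_t}$, where
\[
X_t=\sigma B_t+\int_0^t(\mu-r_s)\,ds,\qquad\sigma>0 .
\]
A self-financing portfolio holding $\psi_t/S_t$ shares at time $t$ has discounted gain
$\int_0^1\psi\,dX$. The drift contributes only $O(2^{-n})$ to $X_{t_{n+1}}-X_{t_n}$, so $X$
satisfies (a) and (b) with $H_1=H_2=H$ and $\kappa=\sigma/2$.

Let a claim $\xi$ be the final value of an adapted H\"older continuous process $z$, and let $V_0$
be any real number. Applying Section~\ref{s:other} to the process
$z_t\exp\{-\int_0^tr_s\,ds\}-V_0$, we recover the result of \cite[Section~4]{msv} that $\xi$ can
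be replicated from the initial capital $V_0$. The choice $\xi=1$, $V_0=0$ gives a strong arbitrage.

\end{document}
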